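\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\MIC}{MIC}
\DeclareMathOperator{\HIG}{HIG}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\XS}{(X/S)^{dR,\gamma}}

\theoremstyle{definition}
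\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Ogus--Vologodsky equivalence via square-zero extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a quasi-syntomic family $X\to S$ in characteristic $p$, Terentiuk
identified the splittings of a modified de Rham stack with the lifts of $X$
to $W_2(S)$. We give a direct proof by describing every point of this stack
as a square-zero extension of ordinary rings. The theorem then becomes the
local criterion for flatness, and it holds for all flat representable
morphisms of algebraic stacks. The same description gives short proofs of the
global Cartier equivalence and of its agreement with the functor of Ogus and
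Vologodsky.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Non-abelian Hodge theory relates flat connections to Higgs fields. In
characteristic $p$ such a relation was found by Ogus and Vologodsky
\cite{OV07}, and it depends on a lift modulo $p^2$. Let $X\to S$ be a smooth
morphism of $\bF_p$-schemes with relative Frobenius $F_{X/S}\colon X\to X'$,
and let $\Gamma T_{X'/S}$ be the divided power algebra of the tangent sheaf
of $X'$. A module over this algebra is \emph{locally nilpotent} if each local
section is killed by some $\Gamma^{\ge n}T_{X'/S}$. Two tensor categories
are involved.
\begin{itemize}
\item[(1)] $\HIG^\cdot_\gamma(X'/S)$ consists of the locally nilpotent
quasi-coherent $\Gamma T_{X'/S}$-modules.
\item[(2)] $\MIC^\cdot_\gamma(X/S)$ consists of the locally nilpotent
quasi-coherent modules over
$F_{X/S,*}D_{X/S}\otimes_{\Sym T_{X'/S}}\hat\Gamma T_{X'/S}$. These are
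$\cO_X$-modules with a flat connection and a horizontal, $\cO_X$-linear,
locally nilpotent action of $\Gamma T_{X'/S}$ in which $T_{X'/S}$ acts by the
$p$-curvature.
\end{itemize}
Since $\Sym/\Sym^{\ge p}=\Gamma/\Gamma^{\ge p}$, the objects killed by
$\Gamma^{\ge p}$ form the usual categories $\HIG_{\le p-1}(X'/S)$ and
$\MIC_{\le p-1}(X/S)$ of Higgs modules and connections that are nilpotent of
level at most $p-1$.

\begin{theorem}[{\cite[Theorem 2.8]{OV07}}]\label{thm:OV}
A flat lift $\tilde S$ of $S$ to $\bZ/p^2$ and a flat lift
$\tilde X'/\tilde S$ of $X'$ determine a tensor equivalence
$\HIG^\cdot_\gamma(X'/S)\simeq\MIC^\cdot_\gamma(X/S)$.
\end{theorem}

Terentiuk \cite{Ter26} explained this result by means of a stack
$\nu\colon\XS\to X'$, a pushout of the relative de Rham stack, and removed
the need to lift $S$. We recall its definition in \S\ref{ss:stack}. Our
purpose is to give a simpler proof of his main theorem
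\cite[Theorem 1.3]{Ter26}, which is the quasi-syntomic case of the following.

\begin{theorem}\label{thm:main}
Let $X\to S$ be a flat representable morphism of algebraic stacks over
$\bF_p$. There is an equivalence of groupoids
\[
\{\text{splittings of }\nu\colon\XS\to X'\}\simeq
\{\text{flat lifts of $X/S$ to }W_2(S)\},
\]
compatible with base change on $S$, \'etale localization on $X$, and the
actions of $T_{X'/S}[1]$. If $X/S$ is quasi-syntomic, then $\nu$ is a
$T_{X'/S}[1]$-torsor, and this identifies its gerbe of splittings with the
gerbe of liftings.
\end{theorem}

We also reprove the consequences drawn in
\cite[Corollary 1.4, Theorem 4.41]{Ter26}.

\begin{corollary}\label{cor:main}
Let $X/S$ be as in Theorem \ref{thm:main}, and let $\tilde X/W_2(S)$ be a
flat lift.
\begin{itemize}
\item[(1)] The lift determines an equivalence $\XS\simeq B_{X'}T_{X'/S}$ over
$X'$, and hence a symmetric monoidal equivalence between the categories of
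quasi-coherent sheaves on these stacks.
\item[(2)] If $X/S$ is a smooth morphism of schemes, the latter is an
equivalence
\[
C^{-1}_{\tilde X}\colon\HIG^\cdot_\gamma(X'/S)\to\MIC^\cdot_\gamma(X/S),
\]
and it restricts to $\HIG_{\le p-1}(X'/S)\simeq\MIC_{\le p-1}(X/S)$.
\item[(3)] If, in addition, $\tilde S$ is a flat lift of $S$ to $\bZ/p^2$,
then $C^{-1}_{\tilde X}$ is isomorphic to the functor of Theorem
\ref{thm:OV} for $\tilde X'=\tilde X\times_{W_2(S)}\tilde S$.
\end{itemize}
\end{corollary}

\subsection{The argument}
Let $S=\Spec R$ and $X=\Spec A$, so that $X'=\Spec A'$ with
$A'=A\otimes_{R,F}R$. We show that a point of $\XS$ with values in an
$A'$-algebra $B$ is a square-zero extension of $W_2(R)$-algebras
\[
0\to B\to E\to A\to 0
\]
in which $V(r)\in W_2(R)$ maps to the element $r\cdot 1$ of the ideal $B$.
For $B=A'$ this condition says exactly that $E$ is a flat lift of $A$. Apart
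from gluing, this is the whole proof of the equivalence.

The proof in \cite[Lemma 4.27]{Ter26} constructs a functor from lifts to
splittings. That it is an equivalence rests on a comparison of torsors, and
the torsor structure on $\nu$ is obtained from derived deformation theory and
covers by quasiregular semiperfect rings \cite[\S2.2, \S3.1]{Ter26}. Bhatt's
notes \cite[\S2]{Bha26} likewise start from the gerbe structure of the de
Rham stack, obtained by descent from semiperfect rings and deformation
theory, and reach the Ogus--Vologodsky theory through Cartier duality. Here
the two groupoids have the same objects and morphisms, so the torsor property
is not an input. This is why flatness suffices.

For Corollary \ref{cor:main} we use one further formula: divided powers on an
ideal $I\subset B$ embed it into $W_2(B)$ by $\xi\mapsto(\xi,\xi^{[p]})$.
This replaces the partial crystalline site and the computation of connections
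through \v Cech nerves in \cite[\S4.1, \S4.2]{Ter26}. We use the definitions
of \cite{Ter26} but none of its results. Its local and decompleted Cartier
transforms are separate theorems, which we do not discuss.

\subsection{Earlier work}
For smooth morphisms with a lifted base, the gerbe of liftings was compared
with gerbes of splittings in \cite[\S3]{DI87} and \cite[\S4.2]{OV07}. The
formulation with $W_2(S)$ is due to Terentiuk, who credits the main idea of
his paper to Bhatt. Our Lemma \ref{lem:points} sharpens his observation that
the relevant ring stack splits $W_2$-linearly \cite[Remark 4.7]{Ter26}. It is
also closely related to the description of $W_2$ as a fiber product in
\cite[Remark 2.5]{BS22}. Lemma \ref{lem:ext} is the classical description of
square-zero extensions \cite[III.1.2]{Ill71}, stated in the language of
\cite{Dri21}. Baer sums are used to compare lifts with $W_2$ in \cite{DFL18}.
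The embedding $\xi\mapsto(\xi,\xi^{[p]})$ is the length two case of Zink's
logarithmic embedding \cite{Zin02}. The description of $\MIC^\cdot_\gamma$ by
a groupoid, as in Lemma \ref{lem:qcoh}, goes back to Oyama \cite{Oya17}; see
also \cite{Xu19}.

\subsection{Conventions}
\begin{itemize}
\item[1.] Rings are commutative, and are ordinary rings unless called
animated. We evaluate stacks on ordinary rings. This does not affect the
splittings of $\nu$, because $X'=X\times_{S,F_S}S$ is classical when $X/S$ is
flat.
\item[2.] Representable means representable by algebraic spaces.
Quasi-syntomic means flat with $L_{X/S}$ of Tor-amplitude in $[-1,0]$.
\item[3.] For a stack $S$, we take $W_2(S)$ to be the colimit of
$\Spec W_2(R)$ over all maps $\Spec R\to S$. Thus a flat lift of $X/S$ is a
system of flat lifts of the spaces $X_R=X\times_S\Spec R$ to $W_2(R)$,
compatible with base change in $R$. For schemes this is the usual notion.
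\end{itemize}

\section{Preliminaries}

\subsection{The modified de Rham stack}\label{ss:stack}
A \emph{quasi-ideal} in a ring $C$ is a map of $C$-modules $d\colon I\to C$
with $d(i)j=d(j)i$. Its cone $\Cone(d)$ is the ring groupoid with objects
$c\in C$ and arrows $i\colon c\to c+d(i)$; see \cite{Dri21}. We regard it as
an animated ring through its nerve. If $d$ is injective, then $\Cone(d)=C/I$.

Let $B$ be an $\bF_p$-algebra. The ring $W_2(B)$ is an extension of $B$ by
the square-zero ideal $V(B)$, and $(w_0,w_1)V(b)=V(w_0^pb)$. Put
\[
\cR(B)=\Cone(B\xrightarrow{0}B)=B\oplus B[1].
\]
The map of quasi-ideals
\begin{equation}\label{eq:pi}
\begin{tikzcd}
B \arrow[r,"V"] \arrow[d,equal] & W_2(B) \arrow[d,"{(w_0,w_1)\mapsto w_0^p}"]\\
B \arrow[r,"0"] & B
\end{tikzcd}
\end{equation}
induces a map $\pi_B\colon B\to\cR(B)$, natural in $B$, whose composite with
the projection $\cR(B)\to B$ is the Frobenius. The pair $(\cR,\pi)$ is the
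$\bG_a$-algebra stack $\bG_a^{dR,\gamma}$ of \cite[Definition 4.1]{Ter26}.
The diagram there has $W$ in place of $W_2$, and is the composite of
\eqref{eq:pi} with truncation.

\begin{definition}[{\cite[Definition 4.5]{Ter26}}]
A point of $\XS$ over $t\colon\Spec B\to S$ is an $S$-map $\Spec\cR(B)\to X$,
where the source maps to $S$ by $t\circ\Spec\pi_B$. Its restriction to
$\Spec B$ is a point $x$ of $X$ over $F_S\circ t$, that is, a point of $X'$.
This defines $\nu\colon\XS\to X'$.
\end{definition}

If we replace $\pi_B$ by the split structure
$B\xrightarrow{F}B\to B\oplus B[1]$, the same definition gives the Picard
stack $T_{X'/S}[1]=B_{X'}T_{X'/S}$, whose fiber at $x$ is
$\Map(x^*L_{X/S},B[1])$. It acts on $\XS$ by addition in $B[1]$. With this
action $\XS$ is also the pushout of the de Rham gerbe along
$T^\sharp_{X'/S}\to T_{X'/S}$ \cite[Remark 4.8]{Ter26}, but we will not need
the de Rham stack itself.

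\begin{remark}\label{rem:local}
By definition $\XS$ commutes with base change on $S$. For a $B$-algebra $B_1$
we have $\cR(B_1)=B_1\otimes_B(B\oplus B[1])$. Hence $\cR$ preserves fppf
covers and their \v Cech nerves, and $\XS$ is an fppf stack. Since $\Spec B$
and $\Spec\cR(B)$ have the same \'etale site, we have
$(U/S)^{dR,\gamma}=\XS\times_{X'}U'$ for every \'etale $U\to X$. We can
therefore work in \emph{charts}: a chart $(R,A)$ consists of a map
$\Spec R\to S$ and an \'etale map $\Spec A\to X_R$.
\end{remark}

\subsection{Square-zero extensions}
Fix a ring map $x\colon A\to B$. An \emph{extension of $A$ by $B$} is an
exact sequence
\[
0\to B\xrightarrow{\iota}E\xrightarrow{q}A\to0
\]
in which $q$ is a ring map and $e\,\iota(b)=\iota(x(q(e))\,b)$ for $e\in E$
and $b\in B$. The ring $E$ need not have characteristic $p$. The pair
$(\id,xq)$ is a map of quasi-ideals, so it defines a map of animated rings
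\[
u_E\colon A=\Cone(\iota)\longrightarrow\Cone(B\xrightarrow{0}B)=\cR(B).
\]

\begin{lemma}\label{lem:ext}
The functor $E\mapsto u_E$ is an equivalence from the groupoid of extensions
of $A$ by $B$ to the groupoid of maps of animated rings $A\to\cR(B)$ lifting
$x$. It takes pullback in $A$ and pushout in $B$ to composition, and Baer sum
to addition in $B[1]$.
\end{lemma}

\begin{proof}
The ring of dual numbers $G=B\oplus B\epsilon$ is an abelian group object in
rings over $B$, and the nerve of $\cR(B)$ is its bar construction. Thus
$\cR(B)$ is the homotopy quotient $B/G$. Fiber products and geometric
realizations of animated rings are computed on underlying spaces. So, as for
spaces, maps $A\to B/G$ over $B$ are equivalent to $G$-torsors
$q\colon E\to A$ in rings over $B$. A map gives the torsor $A\times_{B/G}B$,
which is discrete because $A$ and $G$ are, and a torsor gives the map
$A=E/G\to B/G$.

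An action of $G$ on $E$ over $A$ has the form
$e+b\epsilon\mapsto e+\iota(b)$ for an additive map
$\iota\colon B\to\ker q$. It is a ring map exactly when
$e\,\iota(b)=\iota(x(q(e))b)$. It makes $E$ a torsor exactly when $q$ is
surjective and $\iota$ is bijective. Hence torsors are extensions, and
$E/G\to B/G$ is $u_E$.

For the last assertion, apply $\Cone$ to the canonical maps
$E\times_AA_1\to E$, $E\to g_*E$ and $E_1\times_AE_2\to E_1+E_2$, where
$A_1\to A$ and $g\colon B\to B_1$ are ring maps. On kernels these three maps
are the identity, $g$, and addition.
\end{proof}

In these terms, diagram \eqref{eq:pi} says that $\pi_B=u_{W_2(B)}$.

\section{Gerbe of liftings}

\subsection{The points of the stack}
Let $(R,A)$ be a chart and put $A'=A\otimes_{R,F}R$. An $A'$-algebra $B$ is a
ring with maps $x\colon A\to B$ and $t\colon R\to B$ such that
$x|_R=t\circ F$.

\begin{definition}
A \emph{Witt extension} of $A$ by $B$ is an extension $E$ together with a
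$W_2(R)$-algebra structure that lifts the one on $A$ and satisfies
\begin{equation}\label{eq:witt}
V(r)\cdot1_E=\iota(t(r))\qquad\text{for all }r\in R.
\end{equation}
With $W_2(R)$-linear isomorphisms of extensions, these form a groupoid
$\cE(B)$. It is functorial in $B$ by pushout.
\end{definition}

\begin{lemma}\label{lem:points}
The fiber of $\nu$ over $\Spec B\to\Spec A'\to X'$ is naturally equivalent to
$\cE(B)$. The fiber of $T_{X'/S}[1]$ is the groupoid of $R$-algebra
extensions of $A$ by $B$, and it acts by Baer sum.
\end{lemma}

\begin{proof}
A point of the fiber of $\nu$ is a map of animated rings $u\colon A\to\cR(B)$
lifting $x$, together with a homotopy between $u|_R$ and
$\pi_B\circ t=\cR(t)\circ\pi_R$. By Lemma \ref{lem:ext}, this is an extension
$E$ of $A$ by $B$, together with an isomorphism
\[
t_*W_2(R)\simeq E\times_AR
\]
of extensions of $R$ by $B$. By the universal properties of pushout and
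pullback, such an isomorphism is a ring map $W_2(R)\to E$ for which the
diagram
\[
\begin{tikzcd}
0\arrow[r]&R\arrow[r,"V"]\arrow[d,"t"]&W_2(R)\arrow[r]\arrow[d]
 &R\arrow[r]\arrow[d]&0\\
0\arrow[r]&B\arrow[r,"\iota"]&E\arrow[r,"q"]&A\arrow[r]&0
\end{tikzcd}
\]
commutes. This is the definition of a Witt extension.

For $T_{X'/S}[1]$, the extension $t_*W_2(R)$ is replaced by the split one,
and the isomorphism becomes a ring map $R\to E$ lifting $R\to A$. The action
is addition in $B[1]$, applied to maps and to homotopies. By Lemma
\ref{lem:ext} this is the Baer sum, with its diagonal $W_2(R)$-algebra
structure.
\end{proof}

\begin{remark}\label{rem:torsor}
By \eqref{eq:witt}, the Baer difference of two Witt extensions is killed by
$V(R)$, so it is an $R$-algebra extension. Thus, for $E_0\in\cE(B)$, the
functor $D\mapsto E_0+D$ is an equivalence from $R$-algebra extensions to
$\cE(B)$, with inverse $E\mapsto E-E_0$. In other words, every nonempty fiber
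of $\nu$ is a torsor.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
We use the local criterion for flatness \cite[Theorem 22.3]{Mat86}: if $J$ is
a nilpotent ideal of a ring $\Lambda$, then a $\Lambda$-module $E$ is flat if
and only if $E/JE$ is flat over $\Lambda/J$ and $E\otimes_\Lambda J\to E$ is
injective.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1. A single chart.} By Lemma \ref{lem:points}, the splittings of
$\nu$ over $\Spec A'$ form the groupoid $\cE(A')$. Put $\Lambda=W_2(R)$ and
$J=V(R)$. Then $J\simeq F_*R$ as an $R$-module, so $A\otimes_RJ=A'$.

If $E$ is a flat lift of $A$ to $\Lambda$, the kernel of $E\to A$ is
$E\otimes_\Lambda J=A'$, embedded by
\begin{equation}\label{eq:iota}
\iota(a\otimes r)=\tilde a\,V(r),\qquad
\text{where $\tilde a\in E$ is any lift of $a$.}
\end{equation}
So $E$ is a Witt extension of $A$ by $A'$. Conversely, in any such Witt
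extension we have $\iota(a\otimes r)=\tilde a\,\iota(1\otimes r)$, so
\eqref{eq:witt} implies \eqref{eq:iota}. Hence $E/JE=A$, which is flat over
$R$, and $E\otimes_\Lambda J\to E$ is the injective map $\iota$. So $E$ is a
flat lift. By \eqref{eq:iota}, an isomorphism of lifts commutes with $\iota$.
Therefore $\cE(A')$ \emph{is} the groupoid of flat lifts of $A$. The action
of $T_{X'/S}[1]$ on lifts is by definition the Baer sum, so the two actions
agree by Lemma \ref{lem:points}.

\textit{Step 2. Gluing.} Let $(R,A)\to(R_1,A_1)$ be a map of charts. A lift
$E$ of $A$ induces a lift $E_1$ of $A_1$, by base change to $W_2(R_1)$ and
\'etale localization. By \eqref{eq:iota}, the map $E\to E_1$ restricts to
$A'\to A_1'$ on kernels. Passing to cones identifies the splitting $u_{E_1}$
with the pullback of the splitting $u_E$, compatibly with composition of maps
of charts. So Step 1 is natural in the chart.

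For fixed $R$, lifts and splittings both form stacks on the \'etale site of
$X_R$: the former because a lift is a sheaf of rings on this site, the latter
by Remark \ref{rem:local}. They agree on affine objects, so they agree.
Finally, $X'\times_S\Spec R=(X_R)'$, so a splitting over $X'$ is a compatible
system of splittings over the spaces $(X_R)'$. The same holds for lifts by
Convention 3. Taking the limit over $\Spec R\to S$ gives the equivalence,
with the stated compatibilities.

\textit{Step 3. Local existence.} Let $X/S$ be quasi-syntomic. By Remark
\ref{rem:torsor}, it remains to see that $\cE(B)$ is locally nonempty, that
is, that $t_*W_2(R)$ is locally pulled back from an extension of $A$.
Extensions of $A$ by $B$ are classified by $\Ext^1_A(L_{A/\bZ},B)$
\cite[III.1.2.3]{Ill71}. The transitivity triangle for $\bZ\to R\to A$
therefore puts the obstruction in $\Ext^2_A(L_{A/R},B)$. If $L_{A/R}$ is
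perfect, as in the conventions of \cite{Ter26}, this group is zero, and $\nu$
splits over every chart.

Without perfectness, write $L_{A/R}\otimes^L_AB=[M\to P]$ with $P$ free and
$M$ flat. The obstruction is then the class of an extension of $B$-modules
$0\to B\xrightarrow{j}N\to M\to0$, which splits over
$B_1=\Sym_B(N)/(j(1)-1)$. By Lazard's theorem $M$ is a filtered colimit of
finite free modules, so $B_1$ is a filtered colimit of polynomial
$B$-algebras. Thus $B\to B_1$ is a quasi-syntomic cover and $\cE(B_1)$ is
nonempty.
\end{proof}

\begin{remark}
Pushout along $A'\to B$ is an equivariant functor from the lifts of $A$ to
$\cE(B)$. So Lemma \ref{lem:points} identifies $\nu$ with the torsor of
liftings after pullback to any $X'$-scheme, and not only on the \'etale site.
\end{remark}

\section{Global Cartier transform}

By Theorem \ref{thm:main}, a flat lift $\tilde X$ gives a splitting $s$ of
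$\nu$. By Remark \ref{rem:torsor}, acting on $s$ is an equivalence
$B_{X'}T_{X'/S}\to\XS$. This proves Corollary \ref{cor:main}(1).

From now on $X/S$ is a smooth morphism of schemes. We write $T$ for
$T_{X'/S}$ and for the associated vector group. In a chart, every $R$-algebra
extension of $A$ splits, so all objects of $\cE(B)$ are isomorphic. The
automorphism group of each of them is $T(B)=\Der_R(A,B)$, where $v$ acts by
$e\mapsto e+\iota(v(q(e)))$. A quasi-coherent sheaf $\cM$ on $\XS$ is a
system of functors from the groupoids $\cE(B)$ to $B$-modules, compatible
with base change. In particular $T$ acts on $\cM$; we call this the
\emph{inertia action}.

We will use Cartier duality in the following elementary form. For a
nonnegatively graded Hopf algebra with finite projective graded pieces, a
comodule is the same as a module over the graded dual in which each element
is killed in all large degrees. One sees this by expanding the coaction in
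dual bases. For example, $\QCoh(B_{X'}T)=\HIG^\cdot_\gamma(X'/S)$ as tensor
categories, with $v\in T$ acting by $\exp(v)=\sum_nv^{[n]}$.

\subsection{Quasi-coherent sheaves}

\begin{construction}\label{con:crystal}
Let $B$ be an $R$-algebra with a PD-ideal $I$, and let $y\colon A\to B/I$ be
an $R$-algebra map. Since $\xi^p=0$ for $\xi\in I$, the formula $x(a)=y(a)^p$
makes $B$ an $A'$-algebra. Define
\[
\sigma\colon I\to W_2(B),\qquad\sigma(\xi)=(\xi,\xi^{[p]}).
\]
By Wilson's theorem, the operations in $W_2(B)$ are
\begin{align*}
(a_0,a_1)+(b_0,b_1)&=\Bigl(a_0+b_0,\ a_1+b_1+
 \sum_{0<i<p}\frac{a_0^i\,b_0^{p-i}}{i!\,(p-i)!}\Bigr),\\
(a_0,a_1)\cdot(b_0,b_1)&=(a_0b_0,\ a_0^pb_1+a_1b_0^p).
\end{align*}
So the axioms of divided powers show that $\sigma$ is additive and that
$(w_0,w_1)\sigma(\xi)=\sigma(w_0\xi)$. Hence $\sigma(I)$ is an ideal mapping
isomorphically onto $I$, and
\[
E(B,I,y)=A\times_{B/I}\bigl(W_2(B)/\sigma(I)\bigr)
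\]
is a Witt extension of $A$ by $B$, with $\iota=V$. It is functorial in
$(B,I,y)$.

Evaluating $\cM\in\QCoh(\XS)$ on these extensions gives a crystal on $X/S$,
and hence a quasi-coherent module with flat connection $(M,\nabla)$
\cite[Theorem 6.6]{BO78}. The inertia action is an action on this crystal, so
it is horizontal. We let $\Gamma T$ act on $M$ through the \emph{inverse} of
the inertia action.
\end{construction}

\begin{lemma}\label{lem:qcoh}
The functor $\cM\mapsto M$ is a symmetric monoidal equivalence
\[
\QCoh(\XS)\simeq\MIC^\cdot_\gamma(X/S).
\]
\end{lemma}

\begin{proof}
The construction is global and respects tensor products. The remaining
assertions, including that $T$ acts by the $p$-curvature, are local. So we
may assume that $S=\Spec R$ and $X=\Spec A$, with \'etale coordinates
$z_1,\dots,z_d$. Then $A=A'[z_1,\dots,z_d]/(z_k^p-z_k\otimes1)$, and
$X\to X'$ is an $\alpha_p^d$-torsor under translation of the coordinates.
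Consider the subgroup
\[
H=\{(\xi,\eta)\in W_2:\ \xi^p=0\}
\]
of the additive group of $W_2$, and let $H^d$ act on $X$ through
$\alpha_p^d$.

\textit{Step 1. We have $\XS=[X/H^d]$.} For $y\in X(B)$ put
$E_y=E(B,0,y)=A\times_BW_2(B)$. The map $y\mapsto E_y$ from $X$ to $\XS$
lifts the fppf cover $F_{X/S}$. It is an fppf cover too, since all objects of
$\cE(B)$ are isomorphic.

Let $y,y_1\in X(B)$ have the same image in $X'$, and let
$\phi\colon E_{y_1}\to E_y$ be an isomorphism. Write
\[
\phi(z_k,w)=(z_k,w-h_k).
\]
The Witt vector $h_k$ is independent of $w$, because $\phi$ is the identity
on $V(B)$. Its zeroth component is $\xi_k=y_1(z_k)-y(z_k)$, so $h_k\in H(B)$.
The isomorphisms $\phi$ form a torsor under $T(B)=B^d$, and composing $\phi$
with $v$ replaces $h_k$ by $h_k-V(v(z_k))$. So for fixed $y$, the map
$(y_1,\phi)\mapsto(h_k)$ is a bijection onto $H^d(B)$. Composition of
isomorphisms adds the vectors $h_k$. This proves the claim, and shows that
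$\cM$ amounts to an $H^d$-equivariant $A$-module $M$.

Let $\bG_a^\sharp$ be the PD-hull of the origin in $\bG_a$, and consider the
homomorphisms $V\colon\bG_a\to H$ and $\sigma\colon\bG_a^\sharp\to H$. We
have just seen that restriction along $V$ gives the inverse of the inertia
action. If $y_1$ and $y$ agree modulo a PD-ideal $I$, the isomorphism
$E_{y_1}\simeq E(B,I,y)\simeq E_y$ has $h_k=\sigma(\xi_k)$. So restriction
along $\sigma$ gives the stratification of the crystal, which is the Taylor
series $m\mapsto\sum_n\nabla_{\partial/\partial z}^{\,n}(m)\,\xi^{[n]}$.

\textit{Step 2. Representations of $H$.} Grade the Hopf algebra
$\cO(H)=\bF_p[\xi,\eta]/(\xi^p)$ by $\deg\xi=1$ and $\deg\eta=p$. The maps
$\sigma$ and $V$ give algebra maps from $\bF_p[\partial]$ and from the
divided power algebra $\Gamma(\theta)$ to the graded dual $\cO(H)^\vee$.
Here $\partial^n(f)$ is the coefficient of $\xi^{[n]}$ in
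$f(\xi,\xi^{[p]})$, and $\theta^{[j]}(f)$ is the coefficient of $\eta^j$ in
$f(0,\eta)$.

For $0\le i<p$, the piece of $\cO(H)$ of degree $i+pj$ is spanned by
$\xi^i\eta^j$. Both $\partial^p$ and $\theta$ take the value $1$ on $\eta$,
so $\partial^p=\theta$. Since $\sigma(\xi)+V(\eta)=(\xi,\xi^{[p]}+\eta)$, the
product $\partial^i\theta^{[j]}$ takes the value $i!\ne0$ on $\xi^i\eta^j$.
These products therefore form a basis, and
\[
\cO(H)^\vee=\Gamma(\theta)[\partial]/(\partial^p-\theta).
\]

Thus an action of $H^d$ on $M$ consists of operators $\partial_k$ and a
locally nilpotent action of $\Gamma(\theta_1,\dots,\theta_d)$, all commuting,
with $\partial_k^p=\theta_k$. Equivariance of the multiplication
$A\otimes M\to M$ can be tested on these generators. It says that
$\partial_k$ satisfies the Leibniz rule for $\partial/\partial z_k$ and that
the $\theta_k^{[j]}$ are $A$-linear. By Step 1 these operators are the
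connection and the $\Gamma T$-action of Construction \ref{con:crystal}.
Finally, $\partial_k^p$ is the $p$-curvature along $\partial/\partial z_k$.
So the data are exactly those of an object of $\MIC^\cdot_\gamma(X/S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}(2)]
Combine part (1), Cartier duality and Lemma \ref{lem:qcoh}. The action of
$\Gamma T$ comes from the inertia action on the Higgs side and from its
inverse on the de Rham side. Inversion acts on $\Gamma^nT$ by $(-1)^n$, and
$F_{X/S}$ is faithfully flat, so the objects killed by $\Gamma^{\ge p}T$
correspond.
\end{proof}

\begin{remark}\label{rem:formula}
The functor is explicit. The equivalence $\XS\to B_{X'}T$ sends $E$ to the
torsor $\Isom(s,E)$. In a chart, let $\tilde A$ be the lift of $A$ given by
$\tilde X$. Then $\Isom(s,E)$ is the set of $W_2(R)$-algebra maps
$\tilde A\to E$ over $A$, because by \eqref{eq:witt} and \eqref{eq:iota} any
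such map restricts to $A'\to B$ on kernels. Hence
\[
\cL(B,I,y)=\{W_2(R)\text{-algebra maps }\tilde A\to W_2(B)/\sigma(I)
\text{ lifting }y\}
\]
is a crystal of $F_{X/S}^*T$-torsors, and $C^{-1}_{\tilde X}(N)$ is the twist
of $F_{X/S}^*N$ by $\cL$. Its local sections are pairs $(\ell,n)$, modulo the
relation $(\ell+v,n)\sim(\ell,\exp(v)n)$. For $B=A$ and $I=0$, the elements
of $\cL$ are the strong Frobenius lifts of \cite{Ter26}.
\end{remark}

\subsection{Comparison with Ogus and Vologodsky}
For a $\bZ/p^2$-algebra $\tilde B$ with reduction $B$, we have the ghost
homomorphism
\[
g\colon W_2(B)\to\tilde B,\qquad g(b_0,b_1)=\tilde b_0^{\,p}+p\tilde b_1,
\]
where $\tilde b_i$ is any lift of $b_i$. Given a flat lift $\tilde S$ of $S$,
it defines the map $\tilde S\to W_2(S)$ in Corollary \ref{cor:main}(3). This
map lifts $F_S$, so $\tilde X'=\tilde X\times_{W_2(S)}\tilde S$ is a flat
lift of $X'$. In a chart we write
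$\tilde A'=\tilde A\otimes_{W_2(R)}\tilde R$.

We recall how the functor of Theorem \ref{thm:OV} is defined. Let
$(\tilde B,\tilde I)$ be a PD-thickening of $A$ that is flat over $\tilde R$,
and let $(B,I)$ be its reduction modulo $p$. Let $\cL_{\mathrm{OV}}(\tilde B)$
be the set of $\tilde R$-algebra maps $\tilde A'\to\tilde B$ lifting
$A'\to B$, on which $v\in T(B)$ acts by adding $pv$. These sets define a
crystal of $F_{X/S}^*T$-torsors on $X/S$, and such crystals are determined by
their restriction to flat thickenings
\cite[Theorem 1.1 and its proof]{OV07}. The group $T$ acts on functions on
$\cL_{\mathrm{OV}}$ by $(vf)(\ell)=f(\ell+v)$. Let $\cB$ be the
$\cO_X$-linear dual of the sheaf of these functions, with the dual connection
and the contragredient action. The functor of \cite[Theorem 2.8]{OV07} is
\[
N\mapsto\cB\otimes_{\hat\Gamma T}(-1)^*N,
\]
where $(-1)^*$ is pullback by the inversion of $T$.

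\begin{proof}[Proof of Corollary \ref{cor:main}(3)]
\textit{Step 1. The torsors agree.} Let $\xi\in I$ have a lift
$\tilde\xi\in\tilde I$. By Wilson's theorem,
\[
g(\sigma(\xi))=\tilde\xi^{\,p}+p\,\tilde\xi^{[p]}
=(p!+p)\,\tilde\xi^{[p]}=0.
\]
So $g$ factors through $W_2(B)/\sigma(I)$. For $\ell\in\cL(B,I,y)$, the
$\tilde R$-linear extension of $g\circ\ell$ is then an element of
$\cL_{\mathrm{OV}}(\tilde B)$. This map is natural in $\tilde B$, and it is
equivariant because $g(V(b))=p\tilde b$. It is therefore an isomorphism
$\cL\simeq\cL_{\mathrm{OV}}$ of crystals of torsors.

\textit{Step 2. The functors agree.} For a local section $\ell$ of $\cL$, the
evaluation functional $\ev_\ell$ is a basis of $\cB$ over
$F_{X/S}^*\hat\Gamma T$, and $\ev_{\ell+v}=\exp(-v)\,\ev_\ell$. By Remark
\ref{rem:formula}, the map
\[
C^{-1}_{\tilde X}(N)\to\cB\otimes_{\hat\Gamma T}(-1)^*N,\qquad
(\ell,n)\mapsto\ev_\ell\otimes n,
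\]
is therefore well defined and bijective. It is $\Gamma T$-linear, since on
both sides $v$ acts by $n\mapsto\exp(-v)n$. To see that it is horizontal, we
may assume that $N$ is killed by some $\Gamma^{\ge m}T$, and replace $\cB$ by
the corresponding quotient, which is a crystal of finite rank. The formula
then makes sense on every PD-thickening and commutes with the transition
maps.
\end{proof}

\begin{remark}
Since $g(V(r))=p\tilde r$, the functor $\tilde X\mapsto\tilde X'$ sends the
automorphism $\id+\iota v$ to $\id+pv$. It is thus a morphism of $T$-gerbes,
and hence an equivalence. So every lift of $X'$ to $\tilde S$ arises from a
lift of $X$ to $W_2(S)$, and Corollary \ref{cor:main} recovers all of Theorem
\ref{thm:OV}.
\end{remark}

\end{document}
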